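\documentclass[pra,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eC}{\varepsilon_C}
\newcommand{\eQ}{\varepsilon_Q}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Random Exclusion Codes: Quantum Advantages for All Lengths and Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it random exclusion code} (REC) compresses a word of $n$ letters from an alphabet of size $m$ into one $d$-level system, from which a receiver must name a value that a requested letter does not take. Bae {\it et al.} found a quantum advantage for $n=d=2$ and conjectured one for all $n,m\geq2$. We prove the conjecture, and for $m\geq3$ a stronger statement: in every dimension $d\geq2$, either the best classical code makes no errors or a quantum code strictly outperforms it. We also find optimal qubit codes for $n=2,3$ and all $m$, and show that for $d\leq m$ the optimal quantum and classical errors differ by at most a universal factor. Finally, for errorless codes with uniformly distributed answers, we show that the minimal quantum dimension is $(1+o(1))\sqrt{nm}$ for fixed $n$ and large $m$. The classical dimension exceeds $n(m-1)$, so the dimension advantage is unbounded.
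\end{abstract}

\maketitle

\section{Introduction}

When does a quantum message serve a receiver better than a classical message of the same dimension? Random access codes (RACs) are the standard setting for this question \cite{ALMO,Tavakoli,AKSBR}. A sender compresses a word into a single system, and a receiver guesses a letter whose position the sender does not know. An advantage is usually proved by computing the classical optimum and then exhibiting a better quantum code. This method is unavailable for most parameters, since the classical optimum is itself an unsolved coding problem.

State exclusion, in which one rules out a preparation instead of identifying it, is another source of differences between the two theories \cite{Caves,PBR,PJO}. Bae {\it et al.}~\cite{Bae} combined the two ideas in {\it random exclusion codes} (RECs). For words of length $n=2$ over $m$ letters, they showed that the least error probability of a bit is $1/m^2$, while a qubit reaches $(2-\sqrt2)/m^2$. They proved the latter value optimal among two-outcome measurements. For general measurements they gave numerical evidence at $m=3$ and left larger $m$ open. They also studied the dimension needed for errorless, uniform exclusion at $(n,m)=(2,3)$, and conjectured that RECs have a quantum advantage for all $n,m\geq2$. Subsequent work has treated related tasks, namely a parity-oblivious variant \cite{POREC} and an exclusion task based on matchings \cite{Roy}.

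In this work we prove the conjecture and strengthen both kinds of advantage. Let $\eC$ and $\eQ$ be the least average error probabilities of classical and quantum RECs of dimension $d$. Our main result is that
\begin{equation}\label{eq:main}
\eC-\eQ\;\geq\;\frac{m\,\eC^2}{162\,n^5d^2}
\end{equation}
for all $n\geq2$, $m\geq3$ and $d\geq2$. A quantum advantage therefore exists exactly when the best classical code is imperfect. The proof does not require the value of $\eC$. It shows that an optimal classical code with nonzero error must often leave the sender indifferent between two messages, and that a superposition of the two then does better than either.

We then bound the size of the advantage. For a qubit we obtain a bound over all measurements which is attained for $n=2,3$ and every $m$. For all $n$ and all $d\leq m$ we determine $\eQ$ up to a universal constant factor. Lastly, we find the minimal quantum dimension of uniform RECs to leading order in $m$. It is asymptotically at most the square root of the classical one.

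After recalling earlier results and fixing notation, we treat success probabilities first and dimensions second. Two longer proofs are placed in the appendices.

\section{Background}

\subsection{Quantum state exclusion}

States $\rho_0,\dots,\rho_{m-1}$ are {\it perfectly} excluded by a positive operator-valued measure (POVM) $\{M_b\}$ if $\Tr[\rho_aM_a]=0$ for each $a$. The exclusion is {\it uniform} if every other outcome has probability $1/(m-1)$. Uniform exclusion needs $m$ classical messages. The quantum dimension must be at least $\sqrt m$, and this is asymptotically achievable \cite{LWW,HK,Rico}. These results concern a single measurement, which is the case $n=1$ below. Applying them to each letter of a word separately costs a dimension of about $m^{n/2}$.

\subsection{Random Access Codes}

Optimal classical RACs are known when $d\leq m$ \cite{AKSBR,Saha}. For $m=d=2$, Ambainis {\it et al.}~\cite{ALMO} expressed the quantum success probability through the mean length of a sum of Bloch vectors. They bounded this length by its second moment and analysed measurements along random axes. We use both ideas in Sec.~\ref{sec:max}. Kondo {\it et al.}~\cite{Kondo} proved a strict advantage for $m=d=2$ and every $n\geq2$. For larger alphabets, Farkas, Miklin and Tavakoli~\cite{FMT} showed that a qubit satisfies
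\begin{equation}\label{eq:FMT}
p^{\mathrm{(RAC)}}\leq\frac1m+\frac1{\sqrt{2nm}} .
\end{equation}
For $m=2$, guessing and excluding are the same task, so the cases particular to RECs are those with $m\geq3$.

\section{Random Exclusion Codes}

Let $n,m\geq2$. Alice receives a uniformly random word $a=a_1\dots a_n$ with letters in $\{0,\dots,m-1\}$ and sends a state $\rho_a$ on $\mathbb C^d$. Bob receives a uniformly random position $i$ and measures a POVM $\{M_{ib}\}_{b=0}^{m-1}$. He errs if $b=a_i$. The average error probability is
\begin{equation}
1-p^{\mathrm{(REC)}}=\frac1n\,\E\,\Tr[\rho_aH_a],\qquad H_a=\sum_{i=1}^nM_{ia_i}.
\end{equation}
We call $\Tr[\rho_aH_a]$ the {\it cost} of the word $a$. Optimising over Alice's states gives
\begin{equation}\label{eq:eQ}
n\eQ=\min_{\{M_{ib}\}}\E\,\lambda_{\min}(H_a).
\end{equation}

In a classical code all operators are diagonal. The error is linear in each party's strategy, so deterministic strategies are optimal, even when shared randomness is allowed. Bob's strategy is then a list of words $c^1,\dots,c^d$, possibly with repetitions, where $c^k_i$ is his answer to question $i$ on message $k$. Thus
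\begin{equation}\label{eq:eC}
n\eC=\min_{c^1,\dots,c^d}\E\,\min_k\#\{i:a_i=c_i^k\}.
\end{equation}
This vanishes precisely when the list can be chosen so that every word differs in all positions from some $c^k$. Such lists are the skirting sets of Ref.~\cite{Skirting}, whose least size is not known in general. By counting, $\eC>0$ whenever $d<(m/(m-1))^n$. Also $\eC>0$ whenever $d\leq n$, as one sees by taking $a_k=c^k_k$ for $k\leq d$.

\section{Quantum advantage in $(n,m)$-RECs}

\subsection{Optimal classical implementation}

Fix a list $c^1,\dots,c^d$ and a position $i$. We call $(c^1_i,\dots,c^d_i)$ the $i$th {\it column}, and write $a'$ for the word $a$ with its $i$th letter deleted. Put
\begin{equation}
r_k(a')=\#\{j\neq i:a_j=c^k_j\},\qquad r=\min_kr_k .
\end{equation}
A message $k$ is a {\it leader} at $a'$ if $r_k=r$. The least cost of $a$ is
\begin{equation}\label{eq:column}
r(a')+\mathbf 1\big[\,c^k_i=a_i\text{ for every leader }k\,\big].
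\end{equation}
Let $\beta$ be the probability that the leaders do not all have the same letter in column $i$. The mean of Eq.~(\ref{eq:column}) is $\E r+(1-\beta)/m$. Neither $r$ nor the set of leaders depends on column $i$. In an optimal code, therefore, {\it each column maximises $\beta$ given the other columns}.

If $d\leq m$, a column of distinct letters always maximises $\beta$. As for RACs \cite{AKSBR,Saha}, we may then replace the columns one at a time by $(0,\dots,d-1)$. Writing $N_x$ for the number of occurrences of the letter $x$ in $a$, we obtain
\begin{equation}\label{eq:rep}
n\eC=\E\min\{N_0,\dots,N_{d-1}\}\qquad(d\leq m).
\end{equation}

For $d>m$ we have no such formula, and rely instead on a property shared by all lists. For a nonempty proper subset $S$ of the messages, define
\begin{equation}
\Delta_S(a')=\min_{l\notin S}r_l(a')-\min_{k\in S}r_k(a').
\end{equation}

\begin{proposition}\label{prop:ties}
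If $m\geq3$, then for every integer $t$,
\begin{equation}
\Pr[\Delta_S\geq t]\,\Pr[\Delta_S<t]\leq(n-1)\Pr[\Delta_S=t].
\end{equation}
\end{proposition}

\begin{proof}
Fix all letters of $a'$ but one, and consider the resulting $m$ words. By the reasoning behind Eq.~(\ref{eq:column}), each of the two minima in $\Delta_S$ is constant on these words, except that it may be larger by one on a single word. Hence $\Delta_S$ equals a constant $\delta$, apart from at most one word with value $\delta+1$ and at most one with value $\delta-1$.

Suppose that $g=\mathbf 1[\Delta_S\geq t]$ is not constant on the $m$ words. Then $\delta\in\{t-1,t\}$, and $g$ differs from a constant on exactly one word, so its variance is at most $1/m$. Moreover, some word has $\Delta_S=t$. If $\delta=t-1$, it is the word with value $\delta+1$. If $\delta=t$, there are at least $m-2\geq1$ such words. In every case, the conditional variance of $g$ is at most the conditional probability that $\Delta_S=t$.

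The Efron--Stein inequality \cite{ES} states that a function of independent variables satisfies $\mathrm{Var}\,g\leq\sum_j\E\,\mathrm{Var}_j\,g$, where $\mathrm{Var}_j$ is the variance over the $j$th variable alone. Applying it to the $n-1$ letters of $a'$ gives the claim.
\end{proof}

The proposition fails for $m=2$, where $\Delta_S$ can jump over a value. The list $\{000,111\}$ with $t=1$ is an example.

\subsection{Qudit implementation and quantum advantage}

We now improve an optimal classical code by rotating one of its measurements through a small angle. The mechanism is that of degenerate perturbation theory. All losses are of second order in the angle, while a suitable tie between two messages gives a gain of first order.

\begin{proposition}\label{prop:main}
Equation~(\ref{eq:main}) holds for all $n\geq2$, $m\geq3$ and $d\geq2$. In particular, for these parameters $\eQ<\eC$ if and only if $\eC>0$.
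\end{proposition}

\begin{proof}
Take an optimal deterministic classical code, and a position $i$ at which its error probability is at least $\eC$. If Bob errs at position $i$ on the word $a$, then $a$ costs at least $r+1$, so the indicator in Eq.~(\ref{eq:column}) equals one. That event has probability $(1-\beta)/m$. Hence
\begin{equation}\label{eq:b1}
1-\beta\geq m\eC .
\end{equation}

We first show that $\beta$ is not small either. Draw $a'$, choose one of its leaders uniformly at random, and let $q_k$ be the probability of choosing $k$. For $l\neq k$, exchanging the letters $c^k_j$ and $c^l_j$ in every position $j\neq i$ is a permutation of the words $a'$ that interchanges $r_k$ and $r_l$. Therefore
\begin{equation}
q_k\leq\Pr[r_k<r_l]+\tfrac12\Pr[r_k=r_l]=\tfrac12 .
\end{equation}
It follows that some set $S$ has $q:=\sum_{k\in S}q_k\in[\frac13,\frac23]$. Indeed, take a single message if some $q_k\geq\frac13$, and otherwise add messages until the sum reaches $\frac13$.

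Put $\gamma=\Pr[\Delta_S=0]$ and $u=\Pr[\Delta_S\geq0]$. All leaders lie in $S$ when $\Delta_S>0$, and none does when $\Delta_S<0$. Thus $u-\gamma\leq q\leq u$, and Proposition~\ref{prop:ties} with $t=0$ gives
\begin{equation}
\tfrac29-\gamma\leq q(1-q)-\gamma\leq u(1-u)\leq(n-1)\gamma .
\end{equation}
The column with letter $0$ on $S$ and letter $1$ elsewhere would have $\gamma$ as its value of $\beta$. Since the actual column is optimal,
\begin{equation}\label{eq:b2}
\beta\geq\gamma\geq\frac2{9n}.
\end{equation}

Next we count ties. For each letter $x$ occurring in column $i$, let $S_x=\{k:c^k_i=x\}$. This is a proper subset because $\beta>0$. The event $\Delta_{S_x}\geq1$ says that all leaders have the letter $x$. These events are disjoint and have total probability $1-\beta$, so $\Pr[\Delta_{S_x}<1]\geq\beta$ for each $x$. By Proposition~\ref{prop:ties} with $t=1$ and Eqs.~(\ref{eq:b1}) and (\ref{eq:b2}),
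\begin{equation}\label{eq:tau}
\tau:=\sum_x\Pr[\Delta_{S_x}=1]\geq\frac{\beta(1-\beta)}{n-1}\geq\frac{2m\eC}{9n^2}.
\end{equation}
For every $a'$ with $\Delta_{S_x}=1$ for some $x$, choose messages $k,l$ such that
\begin{equation}\label{eq:pair}
r_k=r,\qquad r_l=r+1,\qquad c^k_i=x\neq c^l_i .
\end{equation}
For some residue $s$, the set $G$ of those $a'$ whose chosen pair satisfies $k+l\equiv s\pmod d$ has probability at least $\tau/d$.

We can now define the quantum code. The pairs of distinct messages with sum $s$ modulo $d$ are disjoint. Let $U$ rotate the plane spanned by each such pair through an angle $\theta\in[0,\pi/2]$, and fix the unpaired basis vectors. Bob replaces the diagonal projectors $M_{ib}$ by $UM_{ib}U^\dagger$ and keeps his other measurements.

Suppose first that Alice still sends basis states. For each $a'$ she fixes a leader $k_0$. She sends $\ket{k_0}$ if $a_i\neq c_i^{k_0}$, and any classically optimal message otherwise. At $\theta=0$ this has error $\eC$. For a message $k$ paired with $l$,
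\begin{equation}
\bra kUM_{ib}U^\dagger\ket k=\delta_{b,c^k_i}\cos^2\theta+\delta_{b,c^l_i}\sin^2\theta .
\end{equation}
So, for each $a'$, the rotation raises the cost for at most two values of $a_i$, namely the letters of $k_0$ and of its partner. Each increase is at most $\sin^2\theta$.

Now let $a'\in G$ and $a_i=x$, with $x,k,l$ as in Eq.~(\ref{eq:pair}). The classical cost of this word is $r+1$. On the plane spanned by $\ket k$ and $\ket l$, the new operator $H_a$ equals
\begin{equation}
r\,\I+\ket l\bra l+U\ket k\bra kU^\dagger .
\end{equation}
Its smaller eigenvalue is $r+1-\sin\theta$. For these words Alice sends the corresponding eigenvector instead. Averaging over all words,
\begin{equation}
n(\eC-\eQ)\geq\frac1m\Big(\frac\tau d\sin\theta-2\sin^2\theta\Big).
\end{equation}
At $\sin\theta=\tau/(4d)$ the right-hand side is $\tau^2/(8md^2)$, and Eq.~(\ref{eq:tau}) yields Eq.~(\ref{eq:main}).
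\end{proof}

\subsection{Maximum quantum advantage}\label{sec:max}

The gap guaranteed by Eq.~(\ref{eq:main}) is small. For a qubit we can be much more precise. Let $K$ be a binomial random variable with $n$ trials and success probability $2/m$. Let $s_k$ be the mean absolute value of a sum of $k$ independent uniform signs. Let $w_k$ be the mean length of a sum of $k$ independent uniformly random unit vectors in $\mathbb R^3$.

\begin{proposition}\label{prop:qubit}
For $d=2$ and all $n,m\geq2$,
\begin{equation}\label{eq:qubit}
\frac1m-\frac{\E\sqrt K}{2n}\leq\eQ\leq\frac1m-\frac{\E w_K}{2n}<\frac1m-\frac{\E s_K}{2n}=\eC .
\end{equation}
The first inequality is an equality for $n=2$ and $n=3$, where it gives, respectively,
\begin{align}
\eQ&=\frac{2-\sqrt2}{m^2},\label{eq:n2}\\
\eQ&=\frac{6(2-\sqrt2)(m-2)+4(3-\sqrt3)}{3m^3}.\label{eq:n3}
\end{align}
\end{proposition}

\begin{proof}
The classical value follows from Eq.~(\ref{eq:rep}), since $2\min\{N_0,N_1\}=N_0+N_1-|N_0-N_1|$ and $N_0+N_1$ is distributed as $K$.

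Write arbitrary qubit POVMs as $M_{ib}=t_{ib}\I+\vec x_{ib}\cdot\vec\sigma/2$. Completeness gives $\sum_bt_{ib}=1$ and $\sum_b\vec x_{ib}=0$. The conditions $0\leq M_{ib}\leq\I$ give $|\vec x_{ib}|\leq\min\{1,2t_{ib}\}$. The two eigenvalues of $H_a$ have means
\begin{equation}\label{eq:eigs}
\frac nm\pm\frac12\,\E\Big|\sum_i\vec x_{ia_i}\Big| .
\end{equation}
Given $a$, choose independent vectors $\vec y_i$, equal to $\vec x_{ia_i}/|\vec x_{ia_i}|$ with probability $|\vec x_{ia_i}|$ and to zero otherwise. Then $\E[\vec y_i\,|\,a]=\vec x_{ia_i}$. Unconditionally, the $\vec y_i$ are independent, have mean zero, and are nonzero with probability $\sum_b|\vec x_{ib}|/m\leq2/m$. Conditioned on the set $J$ of positions where they are nonzero, they are independent unit vectors of mean zero, so their sum has mean square length $|J|$. Jensen's inequality, used twice, gives
\begin{equation}
\E\Big|\sum_i\vec x_{ia_i}\Big|\leq\E\Big|\sum_i\vec y_i\Big|\leq\E\sqrt{|J|}\leq\E\sqrt K .
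\end{equation}
This proves the first inequality.

Now let Bob measure projectively along axes $\hat u_i$ and answer only $0$ or $1$. Then $\sum_i\vec x_{ia_i}$ is a signed sum of $K$ of the axes. For $n\leq3$ the axes can be orthogonal, and the sum has length exactly $\sqrt K$. Evaluating $\E(K-\sqrt K)/(2n)$ gives Eqs.~(\ref{eq:n2}) and (\ref{eq:n3}). For any $n$, independent random axes give mean length $\E w_K$, so some fixed choice does at least as well.

Finally, $w_k=s_k$ for $k\leq1$. The sharp Khintchine inequality for the sphere in $\mathbb R^3$ \cite{KK} gives $w_k\geq\sqrt{8k/(3\pi)}$. For $k\geq2$ and $j=\lceil k/2\rceil\leq2k/3$,
\begin{equation}
s_k=\frac{2j}{4^j}\binom{2j}j<2\sqrt{\frac j\pi}\leq\sqrt{\frac{8k}{3\pi}}\leq w_k .
\end{equation}
Since $\Pr[K\geq2]>0$, the strict inequality follows.
\end{proof}

Equation~(\ref{eq:qubit}) establishes the conjecture of Ref.~\cite{Bae} for all $n,m\geq2$, the case $m=2$ being known from Ref.~\cite{Kondo}. Equation~(\ref{eq:n2}) shows that the qubit codes of Ref.~\cite{Bae} are optimal over all POVMs for every $m$.

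There is also a consequence for RACs, which use the larger eigenvalue in Eq.~(\ref{eq:eigs}). Their optimal success probabilities at $d=2$ are $2/m-\eC$ and $2/m-\eQ$. The equality of the RAC and REC gaps, observed at $(2,3)$ in Ref.~\cite{Bae}, thus holds for all $n$ and $m$. Since $\E\sqrt K<\sqrt{2n/m}$ for $m\geq3$, our bound is strictly stronger than Eq.~(\ref{eq:FMT}). For $n=3$ and $m=3,4$ it evaluates to $0.56066$ and $0.43697$, which are the numerical lower bounds reported in Ref.~\cite{FMT}.

In higher dimensions the errors can be very small, and one might hope for a large ratio $\eC/\eQ$. This cannot happen when $d\leq m$.

\begin{proposition}\label{prop:converse}
For all $n$ and all $2\leq d\leq m$,
\begin{equation}
\eC\leq\min\{50,\;4(1+n/m)\}\;\eQ .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:converse}. Together with Eq.~(\ref{eq:rep}), this determines the optimal quantum error up to a factor independent of $n$, $m$ and $d$.

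\section{Dimensional Advantages}

\subsection{Perfect random exclusion codes}

If $m>n$, Eq.~(\ref{eq:rep}) shows that $n+1$ classical messages achieve zero error. Proposition~\ref{prop:converse} shows that quantum dimension $n$ does not. The minimal dimension is therefore $n+1$ in both theories, which extends an observation of Ref.~\cite{Bae} for $(2,3)$. Following that work, we add the requirement of uniformity.

\subsection{Uniform random exclusion codes}

\begin{definition}
An $(n,m)$ REC is {\it uniform} if
\begin{equation}\label{eq:uniform}
\Tr[\rho_aM_{ib}]=\frac{1-\delta_{b,a_i}}{m-1}\quad\text{for all }a,i,b .
\end{equation}
We write $D_C(n,m)$ and $D_Q(n,m)$ for the least classical and quantum dimensions of such a code. The parties may use private randomness but not shared randomness.
\end{definition}

Reference~\cite{Bae} obtains the dimensions $9$ and $4$ at $(2,3)$ from the tensor square of the $3\times3$ uniform exclusion matrix. That matrix describes a receiver who answers both questions at once, with independent answers. In a REC only one question is asked, and only the probabilities in Eq.~(\ref{eq:uniform}) are prescribed. Both dimensions then turn out to be smaller.

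For each $a$, regard these probabilities as a vector $v(a)\in\mathbb R^{nm}$ made of $n$ blocks of length $m$. The differences of these vectors span all vectors whose blocks each sum to zero. The $v(a)$ themselves therefore span a space of dimension $n(m-1)+1$. Since $v(a)$ is linear in $\rho_a$, we have the usual rank bounds
\begin{equation}\label{eq:rank}
D_C\geq n(m-1)+1,\qquad D_Q^2\geq n(m-1)+1 .
\end{equation}

\begin{proposition}\label{prop:small}
$D_C(2,m)=2m$ for every $m\geq2$, and $D_Q(2,3)=3$.
\end{proposition}

\begin{proof}
Take a cycle of length $2m$ whose vertices alternate between the $m$ values of the first letter and the $m$ values of the second. The messages are the $2m$ edges, and Bob answers with the endpoint that belongs to his question. Deleting the vertices $a_1$ and $a_2$ leaves two paths, possibly empty, each with an even number of vertices. These have a perfect matching, and Alice sends one of its $m-1$ edges uniformly at random. This code is uniform.

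Suppose that $2m-1$ messages sufficed. Bob's response vectors for these messages span a space containing every $v(a)$, so they are linearly independent. For all letters $x,y$,
\begin{equation}
v(a_1a_2)=v(xa_2)+v(a_1y)-v(xy).
\end{equation}
By independence, the probability of sending any given message $k$ obeys the same identity. Choose $x$ and $y$ to be possible answers to the first and second question on message $k$. As the code makes no errors, the three probabilities on the right vanish. No message is then ever sent, a contradiction.

For $m=3$, let $\omega=e^{2\pi\mathrm i/3}$. Bob measures a qutrit in the computational basis for the first question, and in the basis $\ket{f_b}=\sum_x\omega^{bx}\ket x/\sqrt3$ for the second. Alice sends
\begin{equation}
\ket{\psi_a}=\frac{\ket{a_1+1}-\omega^{a_2}\ket{a_1+2}}{\sqrt2},
\end{equation}
with addition modulo three. The first measurement satisfies Eq.~(\ref{eq:uniform}). So does the second, because $|\langle f_b|\psi_a\rangle|^2=|1-\omega^{a_2-b}|^2/6$. A qubit is ruled out by Eq.~(\ref{eq:rank}).
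\end{proof}

At $(2,3)$ the comparison is thus between six messages and a qutrit. The advantage grows without bound with the alphabet, because the quantum bound in Eq.~(\ref{eq:rank}) is asymptotically attained.

\begin{proposition}\label{prop:dim}
For every fixed $n$, as $m\to\infty$,
\begin{equation}
D_Q(n,m)=(1+o(1))\sqrt{nm}.
\end{equation}
Consequently $D_C(n,m)\geq(1-o(1))\,D_Q(n,m)^2$.
\end{proposition}

The construction, given in Appendix~\ref{app:dim}, divides almost all of a complete set of mutually unbiased bases among the $n$ questions. The operator space belonging to the few unused bases is invisible to Bob, and Alice uses it to make her states positive.

\subsection{Dimension requirements for $(n,m)$ RACs}

In a perfect RAC, any two words are distinguished with certainty by some measurement. Their states have orthogonal supports, so dimension $m^n$ is needed in both theories. Guessing and exclusion therefore share the same probability gap at $d=2$, but of the two errorless tasks only uniform exclusion has a dimension advantage.

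\section{Discussion and Conclusions}

We have shown that a qubit outperforms a bit in every $(n,m)$ REC with $n,m\geq2$. For nonbinary alphabets the advantage persists in every dimension until the classical code becomes perfect. We have also found optimal qubit codes for words of two and three letters, the order of the optimal error for $d\leq m$, and the leading term of the quantum dimension of uniform codes.

Some questions are not settled here. Proposition~\ref{prop:main} does not cover binary alphabets with $d>2$, where an optimal classical code need not have ties. We do not know whether perfect RECs without uniformity have a dimension advantage when $m\leq n$. Such an advantage would show that Proposition~\ref{prop:converse} cannot be extended to all $d$. We have not optimised the constants in Propositions~\ref{prop:main} and \ref{prop:converse}.

\appendix

\section{Maximum quantum advantage for $d\leq m$}\label{app:converse}

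Here we prove Proposition~\ref{prop:converse}. Fix optimal POVMs, and put $\Lambda=\E\lambda_{\min}(H_a)=n\eQ$. Let $Z=\min\{N_0,\dots,N_{d-1}\}$, so that $\E Z=n\eC$. Let $F_t(j)$ be the probability that $j$ specified letters all occur among $a_1,\dots,a_t$. Conditioning on the first letter gives
\begin{equation}\label{eq:coupon}
F_t(j)=\Big(1-\frac jm\Big)F_{t-1}(j)+\frac jmF_{t-1}(j-1).
\end{equation}
We abbreviate $F_t=F_t(d)$ and $F=F_n$.

\begin{proposition}\label{prop:coupon}
$F\leq4\Lambda$.
\end{proposition}

\begin{proof}
Define $T_0=\I$, $T_t=(\I-M_{ta_t})T_{t-1}$ and $A_t=\I-T_t^\dagger T_t$. Then $0\leq A_t\leq\I$. Since $(\I-M)^2\leq\I-M$ for a POVM element $M$,
\begin{equation}\label{eq:At}
A_t\geq A_{t-1}+B_{a_t},\qquad B_b=T_{t-1}^\dagger M_{tb}T_{t-1},
\end{equation}
and $\sum_bB_b=\I-A_{t-1}$.

We follow the expected characteristic polynomial of $A_t$, in the spirit of Ref.~\cite{MSS}. Let $f_j(A)$ be the average of the principal $j\times j$ minors of $A$, with $f_0=1$. For $A,B\geq0$, the polynomial $\det(A+sB)$ has nonnegative coefficients. For invertible $A$ this follows by diagonalising $A^{-1/2}BA^{-1/2}$, and in general by continuity. Hence $f_j$ is monotone on positive semidefinite matrices, and $f_j(A+B)-f_j(A)$ is at least the derivative of $f_j$ at $A$ in the direction $B$. The derivative in the direction $\I$ is $jf_{j-1}(A)$, and that in the direction $A$ is $jf_j(A)$. Averaging over $a_t$ in Eq.~(\ref{eq:At}) gives
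\begin{equation}
\E f_j(A_t)\geq\Big(1-\frac jm\Big)\E f_j(A_{t-1})+\frac jm\E f_{j-1}(A_{t-1}).
\end{equation}
Both coefficients are nonnegative because $j\leq d\leq m$. Also $f_j(A_0)=F_0(j)$. Comparison with Eq.~(\ref{eq:coupon}) yields $\E\det A_n\geq F$.

It remains to show that $\det A_n\leq4\lambda_{\min}(H_a)$. This is a form of the quantum union bound \cite{Gao}, and we adapt the short argument of Ref.~\cite{OV}. Let $w$ be a unit eigenvector of $H_a$ with least eigenvalue $\lambda$, and put $w_t=T_tw$. By Eq.~(\ref{eq:At}),
\begin{equation}
\delta:=1-\|w_n\|^2=\langle w,A_nw\rangle\geq\sum_t\langle w_{t-1},M_{ta_t}w_{t-1}\rangle .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{align}
\delta&\leq2(1-\|w_n\|)\leq2\,\mathrm{Re}\langle w,w-w_n\rangle\nonumber\\
&=2\,\mathrm{Re}\sum_t\langle w,M_{ta_t}w_{t-1}\rangle\leq2\sqrt{\lambda\delta}.
\end{align}
Therefore $\det A_n\leq\lambda_{\min}(A_n)\leq\delta\leq4\lambda$.
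\end{proof}

Below we use the negative association of multinomial counts \cite{JP}: increasing functions of disjoint sets of counts have nonpositive covariance.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Suppose that the last of the letters $0,\dots,d-1$ to appear does so for the first time at position $t\leq n$. Its expected total count is then $1+(n-t)/m$, and $Z$ is at most this count. Hence
\begin{equation}\label{eq:EZ}
\E Z\leq F+\frac1m\sum_{t=0}^{n-1}F_t\leq\Big(1+\frac nm\Big)F .
\end{equation}
Proposition~\ref{prop:coupon} now gives $\E Z\leq4(1+n/m)\Lambda$. To prove $\E Z\leq50\Lambda$ we distinguish two cases.

{\it Case 1: $\Lambda\leq0.22$.} The quantity $m(F_{t+1}-F_t)$ is the probability that exactly one of the $d$ letters is missing from $a_1,\dots,a_t$. By negative association it is at least $d(1-1/m)^tF_t$. By the union bound, $d(1-1/m)^t\geq1-F_t\geq1-F$ for $t\leq n$. Summing over $t$ in Eq.~(\ref{eq:EZ}) and using $F\leq4\Lambda\leq0.88$,
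\begin{equation}
\E Z\leq F+\frac F{1-F}\leq38\Lambda .
\end{equation}

{\it Case 2: $\Lambda>0.22$.} Put $k=\lceil\Lambda\rceil$ and $\nu=n/(m-1)$. Since $11k\leq50\Lambda$, it suffices to show that $\E Z\leq11k$. If $\nu\leq4ek$, this follows from $\E Z\leq n/m$. Assume then that $\nu>4ek$, and set $z=k/\nu<1$.

We use the matrix Laplace transform method \cite{AW}. By convexity, $z^M\leq\I-(1-z)M$ for $0\leq M\leq\I$. Jensen's inequality and repeated use of the Golden--Thompson inequality, $\Tr\,e^{X+Y}\leq\Tr[e^Xe^Y]$ for Hermitian $X,Y$, give
\begin{align}
z^k\leq z^\Lambda\leq\E\,\Tr\,z^{H_a}&\leq d\Big(1-\frac{1-z}m\Big)^n\nonumber\\
&\leq d\Big(1-\frac1m\Big)^ne^k .
\end{align}
Since $n\geq2k$, we have $\binom n{2k}\geq(n/2k)^{2k}$, and so
\begin{align}
d\,\Pr[N_0=2k]&\geq d\Big(1-\frac1m\Big)^n\Big(\frac\nu{2k}\Big)^{2k}\nonumber\\
&\geq\Big(\frac\nu{4ek}\Big)^k\geq\frac\nu{4ek}.
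\end{align}
Finally, $Z\leq2k+N_0\prod_{x=1}^{d-1}\mathbf 1[N_x>2k]$. Negative association and $d-1\geq d/2$ give
\begin{align}
\E Z&\leq2k+\frac nm\Pr[N_0>2k]^{d-1}\nonumber\\
&\leq2k+\nu e^{-\nu/(8ek)}\leq10k ,
\end{align}
where the last step uses $ye^{-y}\leq1/e$.
\end{proof}

\section{Uniform codes of asymptotically minimal dimension}\label{app:dim}

Here we prove Proposition~\ref{prop:dim}. Throughout, $n$ is fixed. We first construct states that exclude one outcome in each of $n$ bases simultaneously.

\begin{proposition}\label{prop:mub}
For every sufficiently large prime $d$, there is a family of at least $d-3\sqrt d$ orthonormal bases of $\mathbb C^d$ with the following property. For any vectors $v_1,\dots,v_n$ taken from $n$ different bases of the family, there is a state $\rho$ such that:
\begin{enumerate}
\item in the basis containing $v_i$, the outcome $v_i$ has probability zero and each other outcome has probability $1/(d-1)$;
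\item in every other basis of the family, all outcomes have probability $1/d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $d+1$ mutually unbiased bases $\mathcal B_j$, which exist in prime dimension \cite{Ivanovic}. We work in the real space of Hermitian matrices with the Hilbert--Schmidt norm $\|\cdot\|_2$. Let $R_j$ be the orthogonal projection onto the traceless matrices that are diagonal in $\mathcal B_j$. By unbiasedness the ranges of the $R_j$ are mutually orthogonal, and by counting dimensions they span all traceless matrices. For Hermitian $Y$,
\begin{equation}\label{eq:diag}
\sum_{v\in\mathcal B_j}\bra vY\ket v^2=\|R_jY\|_2^2+\frac{(\Tr\,Y)^2}d .
\end{equation}

Consider any set $X=\{v_1,\dots,v_n\}$ of vectors from $n$ different bases. The eigenvalues of its Gram matrix lie within $n/\sqrt d\leq1/2$ of one. Let $P$ project onto the span of $X$, and put $\Pi=\I-P$. Every basis vector $v\notin X$ satisfies
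\begin{equation}
\|Pv\|^2\leq2\sum_i|\langle v_i|v\rangle|^2\leq\frac{2n}d .
\end{equation}
Define a subspace of the Hermitian matrices by
\begin{equation}
\mathcal T_X=\{Y:\ \Pi Y\Pi=0,\ \bra{v_i}Y\ket{v_i}=0\text{ for all }i\}.
\end{equation}
For $Y\in\mathcal T_X$ we have $Y=PY+\Pi YP$, and so
\begin{equation}
|\bra vY\ket v|\leq\|Pv\|\,(\|Yv\|+\|Y\Pi v\|).
\end{equation}
The terms with $v\in X$ in Eq.~(\ref{eq:diag}) vanish. Hence that sum is at most $(8n/d)\|Y\|_2^2$ for every $j$. Writing $C_j$ for the compression of $R_j$ to $\mathcal T_X$, we conclude that
\begin{equation}\label{eq:Cj}
0\leq C_j\leq\frac{8n}d,\qquad\sum_jC_j\geq1-\frac{8n}d\geq\frac12 .
\end{equation}
The second bound uses $\sum_j\|R_jY\|_2^2=\|Y\|_2^2-(\Tr\,Y)^2/d$.

Now {\it reserve} each basis independently with probability $d^{-1/2}$. Let $R$ be the sum of the reserved $R_j$, and $C$ its compression to $\mathcal T_X$. The matrix Chernoff bound \cite{Tropp} concerns a sum of independent positive semidefinite $N\times N$ matrices, each of norm at most $\kappa$, whose expectation is at least $\mu\I$. It states that the least eigenvalue of the sum is below $\mu/2$ with probability at most $Ne^{-\mu/(8\kappa)}$. By Eq.~(\ref{eq:Cj}), the inequality
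\begin{equation}\label{eq:C}
C\geq\frac1{4\sqrt d}
\end{equation}
therefore fails with probability at most $d^2e^{-\sqrt d/(128n)}$. There are at most $(d^2+d)^n$ sets $X$. By Markov's inequality, at most $3\sqrt d$ bases are reserved with probability at least $1/2$. For large $d$ we can thus fix a choice with at most $3\sqrt d$ reserved bases for which Eq.~(\ref{eq:C}) holds for every $X$. Our family consists of the unreserved bases.

Let $X$ be taken from the family, and put
\begin{equation}
W=\Big(1+\frac{n-1}d\Big)\I-\sum_i\ket{v_i}\bra{v_i}.
\end{equation}
The value $\bra vW\ket v$ is $0$ for $v\in X$, is $1$ for the other vectors of the bases meeting $X$, and is $1-1/d$ for all remaining basis vectors. So $W/(d-1)$ has unit trace and the required statistics, but it need not be positive.

The operator $W$ commutes with $P$, and $W_0=PWP$ lies in $\mathcal T_X$. It has rank at most $n$, and by the Gram matrix estimate its eigenvalues have modulus at most $2n/\sqrt d$. Thus $\|W_0\|_2^2\leq4n^3/d$. Define $E=RC^{-1}W_0$. By Eq.~(\ref{eq:C}),
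\begin{equation}
\|E\|_2^2=\Tr[W_0\,(C^{-1}W_0)]\leq\frac{16n^3}{\sqrt d}\leq1
\end{equation}
for large $d$. Being in the range of $R$, the matrix $E$ has zero diagonal in every unreserved basis. It follows that $E-\Pi E\Pi\in\mathcal T_X$, while $\Pi E\Pi$ is orthogonal to $\mathcal T_X$. Hence $E-\Pi E\Pi$ is the projection of $E$ onto $\mathcal T_X$, which equals $CC^{-1}W_0=W_0$. Therefore
\begin{equation}
W-E=\Pi\Big[\Big(1+\frac{n-1}d\Big)\I-E\Big]\Pi\geq0 ,
\end{equation}
and $\rho=(W-E)/(d-1)$ is the desired state.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim}]
The lower bounds are in Eq.~(\ref{eq:rank}). Write $D(m)=D_Q(n,m)$. This is finite, since Alice can send the whole word. For large $m$, let $d$ be the least prime with $d(d-3\sqrt d)\geq nm$. By the prime number theorem, $d=(1+o(1))\sqrt{nm}$. Write $m=Ld+h$ with $2\leq h\leq d+1$. Split the alphabet into $L$ blocks of size $d$ and a last block of size $h$. We combine three codes.

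The first has dimension $d$ and serves the first $L$ blocks. Since $nL\leq d-3\sqrt d$, we can assign a separate basis from Proposition~\ref{prop:mub} to each pair of a position and a block, labelling its vectors by the letters of the block. On question $i$, Bob measures one of his $L$ bases, chosen uniformly. Alice replaces each $a_i$ lying in the last block by a uniformly random letter from the first $L$ blocks. She then sends the state of Proposition~\ref{prop:mub} for the resulting $n$ vectors. Each block is selected with probability $1/L$, and within it Bob's answer is uniform on the letters other than the true $a_i$. For a replaced letter, this follows by averaging over the replacement.

The second code has dimension $D(h)$. It is a uniform REC on the last block, with letters outside that block replaced by uniformly random letters inside it. Bob's answer is uniform on the letters of the last block other than $a_i$.

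The third code has dimension $D(L+1)$. It is a uniform REC for the labels of the blocks containing $a_1,\dots,a_n$. Bob outputs a uniformly random letter of the block whose label he obtains.

On the direct sum of the three spaces, Alice uses these codes with probabilities proportional to $L(d-1)$, $h-1$ and $L$. These weights sum to $m-1$. The answer $a_i$ never occurs. Consider a letter $b\neq a_i$ in a block of size $s$. If the block contains $a_i$, the total weight of $b$ is $(s-1)/(s-1)=1$. Otherwise it is $(s-1)/s$ from the first two codes and $1/s$ from the third, which is again $1$. The combined code is thus uniform, and since $h,L+1\leq d+1$,
\begin{equation}\label{eq:rec}
D(m)\leq d+2\max_{2\leq l\leq d+1}D(l).
\end{equation}

Choose $m_0$ such that, for $m\geq m_0$, Eq.~(\ref{eq:rec}) holds, $d\leq2\sqrt{nm}$ and $d+1\leq m/16$. Choose $c\geq4\sqrt n$ with $D(l)\leq c\sqrt l$ for $2\leq l<m_0$. By induction, Eq.~(\ref{eq:rec}) gives $D(m)\leq2\sqrt{nm}+c\sqrt m/2\leq c\sqrt m$ for all $m\geq m_0$. Substituting this back into Eq.~(\ref{eq:rec}) yields $D(m)\leq d+2c\sqrt{d+1}=(1+o(1))\sqrt{nm}$.
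\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMO} A. Ambainis, D. Leung, L. Man\v{c}inska, and M. Ozols, ``Quantum random access codes with shared randomness,'' arXiv:0810.2937.

\bibitem{Tavakoli} A. Tavakoli, A. Hameedi, B. Marques, and M. Bourennane, ``Quantum random access codes using single $d$-level systems,'' Phys. Rev. Lett. \textbf{114}, 170502 (2015).

\bibitem{AKSBR} A. Ambainis, D. Kravchenko, S. Sazim, J. Bae, and A. Rai, ``Quantum advantages in $(n,d)\mapsto1$ random access codes,'' New J. Phys. \textbf{26}, 123023 (2024).

\bibitem{Caves} C. M. Caves, C. A. Fuchs, and R. Schack, ``Conditions for compatibility of quantum-state assignments,'' Phys. Rev. A \textbf{66}, 062111 (2002).

\bibitem{PBR} M. F. Pusey, J. Barrett, and T. Rudolph, ``On the reality of the quantum state,'' Nat. Phys. \textbf{8}, 475 (2012).

\bibitem{PJO} C. Perry, R. Jain, and J. Oppenheim, ``Communication tasks with infinite quantum-classical separation,'' Phys. Rev. Lett. \textbf{115}, 030504 (2015).

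\bibitem{Bae} J. Bae, K. Flatt, T. Heinosaari, O. Kerppo, K. Mohan, A. Mu\~noz-Moller, and A. Rai, ``Random exclusion codes: Quantum advantages of single-shot communication,'' arXiv:2506.07701.

\bibitem{POREC} P. Roy, T. Jankawat, R. Adhikary, and A. S. Majumdar, ``Exclusion reshapes the operational manifestation of preparation contextuality,'' arXiv:2605.08745.

\bibitem{Roy} P. Roy, ``Exponential quantum separation of retrieval and exclusion with all-versus-nothing preparation contextuality,'' arXiv:2611.40785.

\bibitem{LWW} T. Lee, Z. Wei, and R. de Wolf, ``Some upper and lower bounds on PSD-rank,'' Math. Program. \textbf{162}, 495 (2017).

\bibitem{HK} T. Heinosaari and O. Kerppo, ``Communication of partial ignorance with qubits,'' arXiv:1903.04899.

\bibitem{Rico} A. Rico, M. Zartab, J. Fern\'andez, J. Calsamiglia, and S. S. Bhattacharya, ``Communication inequalities: robust quantum advantage, measurement testing and dimension witnessing with minimal setups,'' arXiv:2611.15995.

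\bibitem{Saha} D. Saha, D. Das, A. K. Das, B. Bhattacharya, and A. S. Majumdar, ``Measurement incompatibility and quantum advantage in communication,'' Phys. Rev. A \textbf{107}, 062210 (2023).

\bibitem{Kondo} R. Kondo, Y. Sato, H. Yano, Y. Maeda, K. Ito, and N. Yamamoto, ``Random access codes: Explicit constructions, optimality, and classical--quantum gaps,'' arXiv:2604.21274.

\bibitem{FMT} M. Farkas, N. Miklin, and A. Tavakoli, ``Simple and general bounds on quantum random access codes,'' arXiv:2312.14142.

\bibitem{Skirting} S. Adriaensen, F. Ihringer, W. J. Martin, and R. R. Villagr\'an, ``Skirting the $n$-tuples,'' arXiv:2602.01080.

\bibitem{ES} B. Efron and C. Stein, ``The jackknife estimate of variance,'' Ann. Statist. \textbf{9}, 586 (1981); J. M. Steele, ``An Efron--Stein inequality for nonsymmetric statistics,'' Ann. Statist. \textbf{14}, 753 (1986).

\bibitem{KK} H. K\"onig and S. Kwapie\'n, ``Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors,'' Positivity \textbf{5}, 115 (2001).

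\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem,'' Ann. Math. \textbf{182}, 327 (2015).

\bibitem{Gao} J. Gao, ``Quantum union bounds for sequential projective measurements,'' Phys. Rev. A \textbf{92}, 052331 (2015).

\bibitem{OV} R. O'Donnell and R. Venkateswaran, ``The quantum union bound made easy,'' in {\it Symposium on Simplicity in Algorithms} (SIAM, 2022).

\bibitem{JP} K. Joag-Dev and F. Proschan, ``Negative association of random variables with applications,'' Ann. Statist. \textbf{11}, 286 (1983).

\bibitem{AW} R. Ahlswede and A. Winter, ``Strong converse for identification via quantum channels,'' IEEE Trans. Inf. Theory \textbf{48}, 569 (2002).

\bibitem{Ivanovic} I. D. Ivanovi\'c, ``Geometrical description of quantal state determination,'' J. Phys. A \textbf{14}, 3241 (1981).

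\bibitem{Tropp} J. A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' Found. Comput. Math. \textbf{12}, 389 (2012).

\end{thebibliography}

\end{document}
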